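\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\newcommand{\R}{\mathbb R}
\newcommand{\lm}{\mathbb L^2(K)}
\newcommand{\ma}{\measuredangle}
\newcommand{\tma}{\tilde{\measuredangle}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

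\title{Weighted total curvature and rigid length estimates for timelike curves in Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the length estimate of Er\"os, Rott and Xu for timelike curves in Lorentzian length spaces with curvature bounded above. We replace it by a weighted inequality, which records where the curve bends and whose weight is optimal at every point. As a consequence, their estimate is rigid among all timelike curves, which was known only for poly-segments, and it is stable with the optimal exponent. The main step is a Schur comparison theorem, with its equality case, for these spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

An observer who accelerates between two nearby events ages less than one who falls freely between them. How much less depends on the acceleration and on the curvature of spacetime. Neither notion needs a smooth metric: in the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS18}, curvature is bounded by comparing triangles, and the bending of a curve is measured by the hyperbolic angles of \cite{BS23}. In this setting, Er\"os, Rott and Xu \cite{ERX26} defined the total curvature of a timelike curve and bounded the length from below in terms of it. Here we determine how the length is constrained by the \emph{distribution} of curvature along the curve, and we use this to describe all extremal and almost extremal curves for their bound.

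For metric spaces, two kinds of results relate the length of a curve to its chord. Those of the first kind involve only the total curvature; see \cite{ML03} for CAT($k$) spaces. Those of the second kind go back to Schur \cite{Sch21} and compare the curve with a convex plane arc that bends at least as much on every subinterval. Ghomi and Stavroulakis \cite{GS26} recently proved such a theorem, with rigidity and a formula for the deficit, for curves of finite total curvature in CAT($k$) spaces. Their proof uses curvature measures and Reshetnyak majorisation.

In Lorentzian signature, Schur's theorem was obtained by L\'opez \cite{Lop11} in the Minkowski plane and by Ni \cite[Theorem 2.1]{Ni23} in three-dimensional Minkowski space. Minguzzi \cite{Min05} expressed the chord of a curve in the Minkowski plane through its acceleration. We know of no version of Schur's theorem under a timelike curvature bound. The closest result is \cite[Theorem 1.1]{ERX26}. Let $\sn=\sn_K$ be the solution of $y''+Ky=0$ with $y(0)=0$ and $y'(0)=1$. That theorem says that a timelike curve in a $(\le K)$-comparison neighbourhood, with length $L$, total curvature $\kappa$ and time separation $r<D_K$ between its endpoints, satisfies
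\begin{equation}\label{eq:ERX}
\sn(r/2)\le\cosh(\kappa/2)\,\sn(L/2).
\end{equation}
It also shows that a \emph{poly-segment} attaining equality is a geodesic or a length-preserving image of an isosceles bi-segment. For general curves the equality case is left open in \cite[Remark 4.7]{ERX26}, because the majorising maps of \cite{BR25} used in the proof are not known to converge.

We avoid majorisation. A Riccati comparison along chains of points gives a monotone quantity, and with it a Schur theorem with rigidity for every $K\in\R$ (Theorem \ref{thm:schur}). That theorem also covers some curves of infinite total curvature. We then show that the chord of a model curve has a convexity property with respect to its curvature, so that Jensen's inequality reduces everything to bi-segments.

To state the outcome, we write $\mu_\gamma$ for the \emph{curvature measure} of a curve $\gamma$ parametrised by arclength, that is, the Stieltjes measure of $t\mapsto\TC(\gamma|_{[0,t]})$. We call a bi-segment \emph{rigid} if the solid comparison triangle of its three vertices admits a map into the comparison neighbourhood that preserves all time separations and takes the two short sides onto the bi-segment.

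\begin{theorem}[Weighted length estimate, rigidity and stability]\label{thm:main}
Let $K\in\R$ and let $\gamma$ be a timelike curve in a $(\le K)$-comparison neighbourhood of a strongly causal, regular Lorentzian pre-length space. Suppose that $\kappa=\TC(\gamma)$ is finite and that the endpoints of $\gamma$ have time separation $r<D_K$. Parametrise $\gamma$ by arclength on $[0,L]$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $L<r$. Let $\omega(s)$ be the angle at the middle vertex of the triangle in $\lm$ with sides $s$, $L-s$ and $r$, and set $1/\omega=0$ at $0$ and $L$. Then
\begin{equation}\label{eq:weighted}
\int_{[0,L]}\frac{\dd\mu_\gamma(s)}{\omega(s)}\ge1,
\end{equation}
with equality if and only if $\gamma$ is a rigid bi-segment.
\item If $\kappa>0$, then
\begin{equation}\label{eq:deficit}
\cosh^2\frac\kappa2\,\sn^2\frac L2-\sn^2\frac r2\ \ge\ \frac{\sinh^2(\kappa/2)}{\kappa}\int_{[0,L]}\sn^2\Bigl(s-\frac L2\Bigr)\dd\mu_\gamma(s).
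\end{equation}
\item Equality holds in \eqref{eq:ERX} if and only if $\gamma$ is a maximising geodesic (when $\kappa=0$) or a rigid isosceles bi-segment (when $\kappa>0$).
\item Suppose that $\kappa>0$ and that $\sn(r_*/2)=\cosh(\kappa/2)\sn(L/2)$ for some $r_*\in(0,D_K)$, which is automatic for $K\le0$. Let $\tg_*$ be the unit speed isosceles bi-segment in $\lm$ with length $L$ and angle $\kappa$. Then
\begin{equation}\label{eq:stability}
\sup_{0\le s<t\le L}\bigl|\ell(\gamma(s),\gamma(t))-\ell(\tg_*(s),\tg_*(t))\bigr|\le C(K,L,\kappa)\sqrt{r_*-r}.
\end{equation}
\end{enumerate}
\end{theorem}

Replacing $\omega$ in \eqref{eq:weighted} by its minimum $\omega(L/2)$ gives exactly \eqref{eq:ERX}. The weight in \eqref{eq:weighted}, the constant in \eqref{eq:deficit} and the exponent in \eqref{eq:stability} are all optimal; see Remark \ref{rem:sharp}.

\section{Preliminaries}

We follow the conventions of \cite{ERX26}; background can be found in \cite{KS18,BS23}. A Lorentzian pre-length space $X$ carries a causal relation $\le$, a chronological relation $\ll$ and a time separation $\ell$. The latter is positive exactly on pairs $x\ll y$, and $\ell(x,z)\ge\ell(x,y)+\ell(y,z)$ for $x\le y\le z$. Consequently,
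\begin{equation}\label{eq:mono}
\ell(p,q)\le\ell(p',q')\qquad\text{whenever } p'\le p \text{ and } q\le q'.
\end{equation}
Also $\ell(p,p)=0$ whenever this value is finite.

Curves are continuous, and $\gamma$ is \emph{timelike} if $\gamma(s)\ll\gamma(t)$ for $s<t$. Its length $L(\gamma)$ is the infimum of the sums $\sum_i\ell(\gamma(t_{i-1}),\gamma(t_i))$ over all partitions. These sums do not increase under refinement. The curve is \emph{rectifiable} if every subarc has positive length. A \emph{maximising geodesic}, or \emph{segment}, $[x,y]$ is a causal curve from $x$ to $y$ of length $\ell(x,y)$. The space is \emph{regular} if segments between points $x\ll y$ are timelike, and \emph{strongly causal} if timelike diamonds generate its topology.

The model space $\lm$ has signature $(+,-)$. We set $D_K=\pi/\sqrt K$ for $K>0$ and $D_K=\infty$ otherwise.

\begin{definition}[Comparison neighbourhoods]
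An open set $U\subseteq X$ is a \emph{$(\le K)$-comparison neighbourhood} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item The set $\{\ell<D_K\}\cap(U\times U)$ is open and $\ell$ is continuous on it.
\item Points $x\ll y$ of $U$ with $\ell(x,y)<D_K$ are joined by a segment in $U$.
\item If $p,q$ lie on the sides of a triangle in $U$ with vertices $x\ll y\ll z$ and $\ell(x,z)<D_K$, then $\ell(p,q)\ge\ell(\bar p,\bar q)$. Here $\bar p,\bar q$ are the corresponding points on the triangle in $\lm$ with the same side lengths.
\end{enumerate}
\end{definition}

From now on, $X$ is strongly causal and regular, $U$ is a $(\le K)$-comparison neighbourhood, and segments are chosen in $U$. These assumptions are invariant under time reversal.

We need a few standard facts about $\lm$. Put $\cs=\sn'$ and
\[
Q(\rho):=4\sn^2(\rho/2).
\]
Then $Q'=2\sn$, so $Q$ is strictly increasing on $[0,D_K)$. For $K\ne0$, the model space is the universal cover of the quadric $\langle p,p\rangle=1/K$ in a flat three-dimensional space. For $K=0$, we let $\langle\cdot,\cdot\rangle$ be the Minkowski product. Unit speed timelike geodesics satisfy $c''=-Kc$, and the following hold.
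\begin{enumerate}[label=(M\arabic*)]
\item If $p\ll q$ and $\ell(p,q)<D_K$, then $Q(\ell(p,q))=\langle q-p,q-p\rangle$. As $q$ runs along a unit speed timelike geodesic, this function solves $y''=2-Ky$.
\item If $K>0$, then $\{q:0<\ell(p,q)<D_K\}$ is an open diamond. The function $\langle q-p,q-p\rangle$ is less than $4/K$ on it and equals $4/K$ on its future boundary.
\item If $p\ll q$ and $\ell(p,q)<D_K$, then central projection maps the causal diamond $J(p,q)$ onto a convex plane quadrilateral and takes geodesics to straight lines. Convexity always refers to such a chart.
\end{enumerate}
For $a,b>0$ and $a+b\le c<D_K$, there is a triangle in $\lm$ with sides $a,b,c$, unique up to isometry. By the Law of Cosines \cite[Lemma 2.4]{BS23}, its angle $\omega$ at the middle vertex is determined by
\begin{equation}\label{eq:cos}
\sn^2\frac c2=\sn^2\frac{a+b}2+\sn(a)\sn(b)\sinh^2\frac\omega2 .
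\end{equation}
We shall also use the identity
\begin{equation}\label{eq:product}
\sn(s)\sn(L-s)=\sn^2(L/2)-\sn^2(s-L/2).
\end{equation}

For three timelike related points, $\tma_q(p,w)\ge0$ denotes the hyperbolic angle at $\bar q$ in their comparison triangle. The angle $\ma_q(p,w)$ between the segments from $q$ to $p$ and to $w$ is the upper limit of $\tma_q(p',w')$ as $p',w'\to q$ along them. Triangle comparison and \eqref{eq:cos} give
\begin{equation}\label{eq:angle}
\tma_q(p,w)\le\ma_q(p,w)\qquad\text{for } p\ll q\ll w \text{ in } U \text{ with } \ell(p,w)<D_K .
\end{equation}

\begin{definition}[{Total curvature, cf.\ \cite[Definition 3.2]{ERX26}}]
A \emph{poly-segment} $\sigma$ is a concatenation of finitely many timelike segments, and a \emph{bi-segment} is one with two pieces. Let $\kappa^*(\sigma)$ be the sum of the angles at its interior vertices. The \emph{total curvature} $\TC(\gamma)$ of a timelike curve is the upper limit of $\kappa^*(\sigma)$ over inscribed poly-segments as the mesh of the partition tends to zero.
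\end{definition}

Total curvature does not depend on the parametrisation. Concatenating inscribed poly-segments shows that
\begin{equation}\label{eq:super}
\TC(\gamma|_{[a,s]})+\TC(\gamma|_{[s,t]})\le\TC(\gamma|_{[a,t]})\qquad(a<s<t).
\end{equation}
The next result is needed only to compute the curvature of examples and extremal curves.

\begin{proposition}[{Special curves, \cite[Propositions 3.4 and 3.7]{ERX26}}]\label{prop:ERX}
For a timelike $C^2$ curve in a strongly causal spacetime, $\TC$ is the integral of the norm of the acceleration with respect to proper time. For a poly-segment $\sigma$ in $U$ whose pieces are shorter than $D_K$, we have $\TC(\sigma)=\kappa^*(\sigma)$.
\end{proposition}

The last preliminary is a time-reversed form of a four-point inequality of Beran and Rott \cite[Lemma 4.8]{BR25}. We include a direct proof.

\begin{lemma}[Four-point inequality]\label{lem:four}
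If $x\ll p\ll q\ll w$ in $U$ and $\ell(x,w)<D_K$, then
\[
\tma_q(x,w)\le\tma_q(x,p)+\tma_q(p,w).
\]
\end{lemma}

\begin{proof}
Put $\alpha=\tma_q(x,p)$ and $\beta=\tma_q(x,w)$. We may assume $\beta>\alpha$. Place comparison triangles for $(x,p,q)$ and $(x,q,w)$ on opposite sides of a common side $[\bar x,\bar q]$. In a suitable orthonormal basis at $\bar q$, the directions towards $\bar x,\bar p,\bar w$ are
\[
v_x=-(1,0),\qquad v_p=-(\cosh\alpha,\sinh\alpha),\qquad v_w=(\cosh\beta,\sinh\beta).
\]
We have $\sinh(\beta-\alpha)\,v_x=\sinh(\beta)\,v_p+\sinh(\alpha)\,v_w$. By (M3), the ray from $\bar q$ towards $\bar x$ therefore meets $[\bar p,\bar w]$ in a point $\bar m$. Since $\bar x\ll\bar p\le\bar m$, this point lies on $[\bar x,\bar q]$. Let $m\in[x,q]$ correspond to it.

If $\alpha>0$, then $\bar p\ll\bar m$, and so $p\ll m$ by triangle comparison. If $\alpha=0$, we may choose $[x,q]$ to pass through $p$, and then $m=p$. In both cases, comparison in the two triangles yields
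\[
\ell(p,w)\ge\ell(p,m)+\ell(m,w)\ge\ell(\bar p,\bar m)+\ell(\bar m,\bar w)=\ell(\bar p,\bar w).
\]
The triangle $(\bar p,\bar q,\bar w)$ has angle $\beta-\alpha$ at $\bar q$. Hence $\tma_q(p,w)\ge\beta-\alpha$ by \eqref{eq:cos}.
\end{proof}

\section{Schur comparison for timelike curves}

We begin with curves of prescribed turning in the model space. We compare them first with finite chains in $U$ and then with arbitrary timelike curves.

\begin{definition}[Model curves]
Let $\theta\colon(0,L)\to\R$ be measurable, with $e^{\theta}$ and $e^{-\theta}$ integrable. The \emph{model curve} of $\theta$ is the absolutely continuous curve $\tg\colon[0,L]\to\lm$ with
\[
\tg'=e^{\theta}N_++e^{-\theta}N_-,
\]
where $N_\pm$ are future-directed null fields, parallel along $\tg$, with $\langle N_+,N_-\rangle=1/2$. We put $R(\theta):=\ell(\tg(0),\tg(L))$. A function $\theta$ is \emph{admissible} if $e^{\pm\theta}$ are integrable and $R(\theta)<D_K$.
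\end{definition}

Parallelism means $N_\pm'=-\frac K2e^{\mp\theta}\tg$. So the defining system is linear with integrable coefficients, and $\tg$ exists and is unique up to isometry. It is timelike, with $\langle\tg',\tg'\rangle=1$. Adding a constant to $\theta$ gives a congruent curve. A step function gives a poly-segment whose angles are the absolute values of the jumps. Subarcs of $\tg$ are the model curves of the restrictions of $\theta$. After time reversal, $s\mapsto\tg(L-s)$ is the model curve of $s\mapsto-\theta(L-s)$, with frame $-N_\mp$.

For $K=0$, the next lemma reads $R(\theta)^2=\int e^\theta\int e^{-\theta}$, which is the formula of Minguzzi \cite{Min05}.

\begin{lemma}[Chord formula]\label{lem:chord}
Let $e^{\pm\theta}$ be integrable, and let $a_\pm,b_\pm$ solve
\begin{equation}\label{eq:ab}
a_\pm'=e^{\pm\theta}b_\pm,\qquad b_\pm'=-\tfrac K4e^{\mp\theta}a_\pm,\qquad a_\pm(0)=0,\quad b_\pm(0)=1.
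\end{equation}
Then $b_+b_-=1-\frac K4a_+a_-$. The function $\theta$ is admissible if and only if $b_+,b_->0$ on $[0,L]$. In that case,
\[
Q\bigl(\ell(\tg(0),\tg(s))\bigr)=a_+(s)a_-(s)\qquad(0\le s\le L).
\]
\end{lemma}

\begin{proof}
The function $b_+b_-+\frac K4a_+a_-$ has derivative zero, which gives the first identity. Put $\tx=\tg(0)$, $\tilde F=\langle\tg-\tx,\tg-\tx\rangle$ and $P_\pm=2\langle\tg-\tx,N_\pm\rangle$. These functions vanish at $0$. Since $K\langle\tg-\tx,\tg\rangle=K\tilde F/2$, they satisfy
\begin{equation}\label{eq:FP}
\tilde F'=e^\theta P_++e^{-\theta}P_-,\qquad P_\pm'=e^{\mp\theta}\bigl(1-\tfrac K2\tilde F\bigr).
\end{equation}
By the first identity, $(a_+a_-,\,a_-b_+,\,a_+b_-)$ solves the same initial value problem. Hence $\tilde F=a_+a_-$ and $P_\pm=a_\mp b_\pm$.

For $K\le0$, we always have $b_\pm\ge1$ and $R(\theta)<\infty$. For $K>0$, (M2) and \eqref{eq:mono} show that $\theta$ is admissible exactly when $\tilde F<4/K$ on $[0,L]$, that is, when $b_+b_-$ has no zero. The chord formula now follows from (M1).
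\end{proof}

\begin{lemma}[Convexity of model curves]\label{lem:convex}
Let $\theta$ be non-decreasing and admissible, and let $\Omega$ be the convex hull of $\tg$. Then either $\tg$ is a segment, or $\partial\Omega$ consists of $\tg$ and $[\tg(0),\tg(L)]$.
\end{lemma}

\begin{proof}
The field $N=e^\theta N_+-e^{-\theta}N_-$ is normal to $\tg$, and $\langle N,N\rangle=-1$. Consider
\[
W:=2\langle\tg-\tx,N\rangle=e^\theta P_+-e^{-\theta}P_- .
\]
By \eqref{eq:FP} and $P_\pm\ge0$, we have $\dd W=P_+\,\dd(e^\theta)-P_-\,\dd(e^{-\theta})\ge0$ on $(0,L)$. As $\theta$ is non-decreasing, $e^{-\theta(s)}a_+(s)\le s\max b_+$. Hence $\liminf_{s\to0}W(s)\ge0$, and so $W\ge0$. This says that $\tg(0)$ lies on the closed side of the tangent geodesic at $\tg(s)$ into which $N(s)$ points.

Apply this to all subarcs and their time reversals, for which $N$ is unchanged. We find that the whole curve lies on that side. Thus the simple arc $\tg$ is contained in $\partial\Omega$. If $\Omega$ has interior points, then the rest of the Jordan curve $\partial\Omega$ contains no extreme point of $\Omega$, so it is a straight segment.
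\end{proof}

The next lemma is the central estimate. Its proof follows the chain through successive comparison triangles with a common vertex, as in Alexandrov's development of a curve with respect to a point (see \cite{AKP}).

\begin{lemma}[Monotonicity along chains]\label{lem:chain}
Let $p_0\ll\dots\ll p_n$ in $U$ with $\ell(p_0,p_n)<D_K$. Put
\[
s_i=\sum_{j=1}^i\ell(p_{j-1},p_j),\qquad \alpha_i=\tma_{p_i}(p_{i-1},p_{i+1}).
\]
Let $\theta$ be an admissible non-decreasing step function on $(0,s_n)$ that jumps by at least $\alpha_i$ at $s_i$ for $0<i<n$. Then the numbers
\[
\frac{a_+(s_i)a_-(s_i)-Q(\ell(p_0,p_i))}{a_-(s_i)b_-(s_i)},\qquad i=1,\dots,n,
\]
are non-negative and non-decreasing in $i$.
\end{lemma}

\begin{proof}
On $[0,s_1]$, set $\rho(s)=s$ and $\varphi=0$. For $1\le i<n$, take a comparison triangle for $(p_0,p_i,p_{i+1})$ and parametrise $[\bar p_i,\bar p_{i+1}]$ with unit speed as $c\colon[s_i,s_{i+1}]\to\lm$. Let $\rho(s)=\ell(\bar p_0,c(s))$, and let $\varphi(s)\ge0$ be the angle at $c(s)$ between $c$ and $[\bar p_0,c(s)]$.

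The function $\rho$ is continuous, with $\rho(s_i)=\ell(p_0,p_i)$. For $0<i<n$ we have
\begin{equation}\label{eq:jump}
\varphi(s_i+)\le\varphi(s_i-)+\alpha_i .
\end{equation}
This is an equality for $i=1$, and it is Lemma \ref{lem:four} for $i\ge2$. Between the points $s_i$, the geodesic equations in polar coordinates about $\bar p_0$ read
\[
\rho'=\cosh\varphi,\qquad \varphi'=-\frac{\cs\rho}{\sn\rho}\sinh\varphi .
\]

Put $\tau=2\sn(\rho/2)/\cs(\rho/2)$ and $u=\tau e^\varphi$. Since $\dd\tau/\dd\rho=1+\frac K4\tau^2$ and $\tau\cs\rho/\sn\rho=1-\frac K4\tau^2$, we obtain
\[
u'=e^\varphi\Bigl(\bigl(1+\tfrac K4\tau^2\bigr)\cosh\varphi-\bigl(1-\tfrac K4\tau^2\bigr)\sinh\varphi\Bigr)=1+\tfrac K4u^2 .
\]
By \eqref{eq:ab}, the function $\tilde u=e^\theta a_-/b_-$ solves the same equation between the jumps of $\theta$. Both functions start from $0$. At a jump of $\theta$ of size $\alpha$, the function $\tilde u$ is multiplied by $e^\alpha\ge1$. The function $u$ jumps only at the $s_i$, where $u(s_i+)\le e^{\alpha_i}u(s_i-)$ by \eqref{eq:jump}. Solutions of a scalar equation preserve their order, so
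\begin{equation}\label{eq:order}
\tau\le u\le\tilde u .
\end{equation}

Now let $F=Q(\rho)$. Then $\sn\rho=F/\tau$ and $F/\tau^2=1-\frac K4F$. The function $z\mapsto z/\tau+\tau/z$ is increasing for $z\ge\tau$. Hence \eqref{eq:order} gives
\[
F'=2\sn\rho\,\cosh\varphi=\frac F\tau\Bigl(\frac u\tau+\frac\tau u\Bigr)\le\bigl(1-\tfrac K4F\bigr)\tilde u+\frac F{\tilde u}.
\]
For $\tilde F=a_+a_-$, Lemma \ref{lem:chord} gives
\[
\tilde F'=\bigl(1-\tfrac K4\tilde F\bigr)\tilde u+\frac{\tilde F}{\tilde u},
\qquad
\frac{(a_-b_-)'}{a_-b_-}=\frac1{\tilde u}-\frac K4\tilde u .
\]
Subtracting, we see that the continuous function $(\tilde F-F)/(a_-b_-)$ has non-negative derivative outside a finite set. It vanishes for small $s>0$, where $\theta$ is constant and $\tilde F(s)=Q(s)=F(s)$. The claim follows.
\end{proof}

As a first consequence, we recover \cite[Proposition 4.5]{ERX26}.

\begin{corollary}[Rectifiability]
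A timelike curve in $U$ of finite total curvature, whose endpoints have time separation less than $D_K$, is rectifiable.
\end{corollary}

\begin{proof}
Suppose that the subarc from $p$ to $q$ has length zero. By \eqref{eq:angle} and \eqref{eq:super}, there are chains from $p$ to $q$ with $s_n$ arbitrarily small and $\sum\alpha_i$ bounded. The step functions that start at $0$ and jump by $\alpha_i$ at $s_i$ are then uniformly bounded. Hence $a_\pm\to0$ and $b_\pm\to1$ uniformly on $[0,s_n]$ as $s_n\to0$. Lemma \ref{lem:chain} gives $Q(\ell(p,q))\le0$, which contradicts $p\ll q$.
\end{proof}

Length is additive, and $L(\gamma|_{[s,t]})\le\ell(\gamma(s),\gamma(t))$. So arclength is continuous and strictly increasing along any rectifiable timelike curve in $U$ whose endpoints have time separation less than $D_K$. Such a curve can therefore be given \emph{unit speed}, meaning $L(\gamma|_{[s,t]})=t-s$.

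\begin{definition}[Turning bounds and curvature measure]
Let $\gamma\colon[0,L]\to U$ be a unit speed timelike curve. A \emph{turning bound} for $\gamma$ is a non-decreasing function $\theta\colon(0,L)\to\R$, possibly unbounded, whose Stieltjes measure satisfies
\[
\TC(\gamma|_{[s,t]})\le\dd\theta([s,t])\qquad(0<s<t<L).
\]
If $\kappa=\TC(\gamma)<\infty$, the \emph{curvature measure} $\mu_\gamma$ is the Stieltjes measure of $t\mapsto\TC(\gamma|_{[0,t]})$, extended by $0$ for $t\le0$ and by $\kappa$ for $t\ge L$.
\end{definition}

By \eqref{eq:super}, $\mu_\gamma$ is a non-negative measure of mass $\kappa$ on $[0,L]$, and $s\mapsto\mu_\gamma([0,s])$ is a turning bound.

The equality case will rest on the following extension lemma. Its map is the classical line-of-sight map of Alexandrov geometry (see \cite{AKP}). For rigidity of timelike triangles under upper curvature bounds, compare \cite[Section 4]{BBCGRR26}.

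\begin{lemma}[Filling in]\label{lem:fill}
Let $\tg$ and $\Omega$ be as in Lemma \ref{lem:convex}. Let $\gamma\colon[0,L]\to U$ be a timelike curve with $\ell(\gamma(s),\gamma(t))=\ell(\tg(s),\tg(t))$ for all $s<t$. Then there is a map $f\colon\Omega\to U$ with $f\circ\tg=\gamma$ and $\ell(f(p),f(q))=\ell(p,q)$ for all $p,q\in\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\tg$ is not a segment. Let $x,y$ and $\tx,\ty$ be the endpoints of the two curves. By a \emph{chord} we mean a segment $[\tg(s),\tg(t)]$ with $s<t$. By Lemma \ref{lem:convex}, every point of $\Omega$ lies on a chord starting at $\tx$ and on a chord ending at $\ty$.

\medskip\noindent\textbf{Step 1: The map.}
Fix a segment $[x,\gamma(t)]$ for each $t>0$, and set $f(\tx)=x$. For $q\ne\tx$, choose $t(q)$ with $q\in[\tx,\tg(t(q))]$, taking $t(\tg(t))=t$. Let $f(q)$ be the point of $[x,\gamma(t(q))]$ at time separation $\ell(\tx,q)$ from $x$. Then $f\circ\tg=\gamma$ and $x\le f(q)\le y$. In particular, all time separations between image points are less than $D_K$. Since $(\tx,\tg(s),\tg(t))$ is a comparison triangle for $(x,\gamma(s),\gamma(t))$, we have
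\[
e(p,q):=Q\bigl(\ell(f(p),f(q))\bigr)-Q\bigl(\ell(p,q)\bigr)\ge0\qquad(p,q\in\Omega).
\]
If $p\le q$ lie on the chord $[\tg(s),\tg(t)]$, then
\begin{align*}
\ell(\gamma(s),\gamma(t))&\ge\ell(\gamma(s),f(p))+\ell(f(p),f(q))+\ell(f(q),\gamma(t))\\
&\ge\ell(\tg(s),p)+\ell(p,q)+\ell(q,\tg(t))=\ell(\tg(s),\tg(t)).
\end{align*}
The two ends agree, so $e(p,q)=0$ for such pairs.

\medskip\noindent\textbf{Step 2: Propagation along a chord.}
Let $p\in\Omega$ and let $c$ be a unit speed chord. Suppose that $p\ll c(\lambda_0)$ and $e(p,c(\lambda_0))=0$ for an interior parameter $\lambda_0$. We claim that $e(p,\cdot)$ vanishes on all of $c$.

Take $\lambda_1<\lambda_0<\lambda_2$ in the relatively open interval $J=\{\lambda:p\ll c(\lambda)\}$, and put $q_j=f(c(\lambda_j))$. By Step 1, the concatenation of $[q_1,q_0]$ and $[q_0,q_2]$ is a segment. Use it as a side of the triangle $(f(p),q_1,q_2)$. In the comparison triangle, let $\bar c\colon[\lambda_1,\lambda_2]\to\lm$ be the corresponding side and $\bar p$ the opposite vertex. By (M1),
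\[
z(\lambda)=Q\bigl(\ell(\bar p,\bar c(\lambda))\bigr)-Q\bigl(\ell(p,c(\lambda))\bigr)
\]
solves $z''+Kz=0$. We have $z(\lambda_j)=e(p,c(\lambda_j))\ge0$ for $j=1,2$, while triangle comparison gives $z(\lambda_0)\le e(p,c(\lambda_0))=0$. As $\lambda_2-\lambda_1<D_K$, this forces $z\equiv0$. Thus $e(p,c(\cdot))=0$ on $J$.

If $\lambda\notin J$, then \eqref{eq:mono} gives $\ell(f(p),f(c(\lambda)))\le\ell(p,c(\lambda'))$ for all $\lambda'\in J$. The right-hand side tends to $0$ as $\lambda'\downarrow\inf J$. This proves the claim.

\medskip\noindent\textbf{Step 3: Interior points.}
Fix $p$ in the interior $\Omega^\circ$. The set $V=I^+(p)\cap\Omega^\circ$ is open and convex. Let $Z=\{q\in V:e(p,q)=0\}$. This set is non-empty, by Step 1 applied to a chord through $p$. The chords from $\tx$ and the chords to $\ty$ are the coordinate lines of a chart on $\Omega^\circ$. By Step 2, any open coordinate rectangle in $V$ that meets $Z$ is contained in $Z$. So $Z$ is open and closed in $V$, and $Z=V$.

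For any $q\in\Omega^\circ$, the chord through $q$ ending at $\ty$ meets $V$, because $p\ll\ty$. Step 2 now gives $e(p,q)=0$.

\medskip\noindent\textbf{Step 4: Boundary points.}
If $p=\tx$ or $q=\ty$, then Step 1 applies. Otherwise, $p$ is a limit of points of $[\tx,p]$ in its timelike past, and hence of points $p_n\in\Omega^\circ$ with $p_n\ll p$. Likewise, $q$ is a limit of points $q_n\in\Omega^\circ$ with $q\ll q_n$. Since $e\ge0$, we have $f(p_n)\ll f(p)$ and $f(q)\ll f(q_n)$. By \eqref{eq:mono} and Step 3,
\[
\ell(f(p),f(q))\le\ell(p_n,q_n)\to\ell(p,q).
\]
Hence $e(p,q)=0$.
\end{proof}

\begin{theorem}[Schur comparison and rigidity]\label{thm:schur}
Let $\gamma\colon[0,L]\to U$ be a unit speed timelike curve with $r=\ell(\gamma(0),\gamma(L))<D_K$. Let $\theta$ be an admissible turning bound for $\gamma$, with model curve $\tg$. Then
\[
\mathcal D(t):=\frac{Q\bigl(\ell(\tg(0),\tg(t))\bigr)-Q\bigl(\ell(\gamma(0),\gamma(t))\bigr)}{a_-(t)b_-(t)}
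\]
is non-negative and non-decreasing on $(0,L]$. In particular,
\[
r\le R(\theta).
\]
Equality holds if and only if $\tg(t)\mapsto\gamma(t)$ extends to a map from the convex hull of $\tg$ into $U$ that preserves all time separations.
\end{theorem}

\begin{proof}
\textbf{Step 1: Bounded turning.}
Assume first that $\theta$ is bounded and $\TC(\gamma)<\infty$. Fix $0<t<t'\le L$. Choose partitions $(t^n_i)_i$ of $[0,L]$ that contain $t$ and $t'$, whose mesh tends to $0$ and whose $\ell$-sums $L_n$ tend to $L$. Let $s^n_i$ and $\alpha^n_i$ be the quantities of Lemma \ref{lem:chain} for the chain $(\gamma(t^n_i))_i$. Each term of the $\ell$-sum is at least the corresponding parameter increment, so
\begin{equation}\label{eq:close}
0\le s_i^n-t_i^n\le L_n-L\to0 .
\end{equation}
By \eqref{eq:angle}, the measures $\nu_n=\sum_i\alpha^n_i\delta_{s^n_i}$ have bounded mass. After passing to a subsequence, they converge weakly to a measure $\nu$ supported in $[0,L]$.

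We claim that $\nu\le\dd\theta$ on $(0,L)$. Let $0<c<c'<d'<d<L$. For large $n$, \eqref{eq:close} shows that $s^n_i\in(c',d')$ implies $t^n_{i\pm1}\in(c,d)$. Consider the poly-segment inscribed in $\gamma|_{[c,d]}$ with vertices at $c$, $d$ and the $t^n_i$ between them. By \eqref{eq:angle}, its angle sum is at least $\nu_n((c',d'))$. Therefore
\[
\nu((c',d'))\le\liminf_n\nu_n((c',d'))\le\TC(\gamma|_{[c,d]})\le\dd\theta([c,d]).
\]
Shrinking $[c,d]$ to a given compact interval $I\subset(0,L)$ gives $\nu(I)\le\dd\theta(I)$. The inequality passes to open sets and then, by outer regularity, to Borel sets.

Choose finitely supported non-negative measures $\lambda_n$ on $(0,L)$ that converge weakly to $\dd\theta-\nu|_{(0,L)}$. Set
\[
\theta_n(s)=\theta(0+)-\nu(\{0\})+(\nu_n+\lambda_n)([0,s])\qquad(0<s<L_n).
\]
These are uniformly bounded non-decreasing step functions, and $\theta_n$ jumps by at least $\alpha^n_i$ at $s^n_i$. Moreover, $\theta_n\to\theta$ almost everywhere on $(0,L)$. The corresponding solutions of \eqref{eq:ab} are uniformly Lipschitz on $[0,L_n]$. By Gr\"onwall's inequality, they converge to $a_\pm,b_\pm$ uniformly on $[0,L]$. Hence $\theta_n$ is admissible for large $n$, by Lemma \ref{lem:chord}. Applying Lemma \ref{lem:chain} and using \eqref{eq:close}, we obtain $0\le\mathcal D(t)\le\mathcal D(t')$ in the limit.

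\medskip\noindent\textbf{Step 2: General turning bounds.}
Step 1 applies to $\gamma|_{[\eps,L-\eps]}$. The coefficients in \eqref{eq:ab} are integrable, so the solutions with initial data at $\eps$ converge to $a_\pm,b_\pm$ as $\eps\to0$. Also $\ell(\gamma(\eps),\gamma(t))\to\ell(\gamma(0),\gamma(t))$. This proves the assertion about $\mathcal D$ on $(0,L)$, and by continuity on $(0,L]$.

\medskip\noindent\textbf{Step 3: Equality.}
If $r=R(\theta)$, then $\mathcal D\equiv0$. Thus $\ell(\gamma(0),\gamma(t))=\ell(\tg(0),\tg(t))$ for every $t$. So equality also holds for the time reversal of $\gamma|_{[0,t]}$, with turning bound $s\mapsto-\theta(t-s)$. The function $\mathcal D$ of that curve therefore vanishes too. This means that $\ell(\gamma(s),\gamma(t))=\ell(\tg(s),\tg(t))$ for all $s<t$, and Lemma \ref{lem:fill} provides the extension. The converse is immediate.
\end{proof}

\section{Weighted length estimates for timelike curves}

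We now turn to Theorem \ref{thm:main}. In view of Theorem \ref{thm:schur}, it remains to understand how $R(\theta)$ depends on $\theta$. The key fact is that its sublevel sets are convex.

\begin{lemma}[Averaging model curves]\label{lem:jensen}
Let $r<D_K$ and let $m$ be a Borel probability measure on $[0,L]$. Let $\theta_z(s)$ be jointly Borel in $(z,s)$, with each $\theta_z$ admissible and $R(\theta_z)\le r$. Suppose that $\theta(s)=\int\theta_z(s)\,\dd m(z)$ converges absolutely for every $s\in(0,L)$. Then $\theta$ is admissible and $R(\theta)\le r$.

If $R(\theta)=r$, then $R(\theta_z)=r$ for $m$-almost every $z$. Moreover, for almost every $(s,t)$, the function $z\mapsto\theta_z(t)-\theta_z(s)$ is then constant $m$-almost everywhere.
\end{lemma}

\begin{proof}
Put $k=|K|/4$. For any measurable $\vartheta\colon(0,L)\to\R$, define a monotone operator on measurable functions $A\colon[0,L]\to[0,\infty]$ by
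\[
(\mathcal T_\vartheta A)(s)=\int_0^se^{\vartheta(t)}\dd t+
\begin{cases}
\displaystyle k\int_0^s\!\int_0^te^{\vartheta(t)-\vartheta(t')}A(t')\,\dd t'\,\dd t,&\text{if }K\le0,\\[2ex]
\displaystyle k\int_0^se^{-\vartheta(t)}A(t)^2\,\dd t,&\text{if }K>0.
\end{cases}
\]
The iterates $A^n_\vartheta=\mathcal T_\vartheta^n0$ increase to the least fixed point $A_\vartheta$, which is non-decreasing in $s$. Set
\[
\Phi(\vartheta)=A_\vartheta(L)A_{-\vartheta}(L)\in(0,\infty],\qquad
H=\begin{cases}Q,&\text{if }K\le0,\\ Q/(1-\frac K4Q),&\text{if }K>0.\end{cases}
\]
The function $H$ is strictly increasing on $[0,D_K)$. We claim that $\Phi(\vartheta)<\infty$ if and only if $\vartheta$ is admissible, and that then $\Phi(\vartheta)=H(R(\vartheta))$.

Suppose that $\vartheta$ is admissible. By \eqref{eq:ab}, a bounded non-negative fixed point of $\mathcal T_{\pm\vartheta}$ is given by $a_\pm$ if $K\le0$ and by $a_\pm/b_\pm$ if $K>0$. Hence $\Phi(\vartheta)<\infty$. Conversely, suppose that $\Phi(\vartheta)<\infty$. Then $e^{\pm\vartheta}$ are integrable, and differentiation shows that the solution of \eqref{eq:ab} is
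\begin{align*}
b_\pm(s)&=1+k\int_0^se^{\mp\vartheta}A_{\pm\vartheta},&a_\pm&=A_{\pm\vartheta}&&\text{if }K\le0,\\
b_\pm(s)&=\exp\Bigl(-k\int_0^se^{\mp\vartheta}A_{\pm\vartheta}\Bigr),&a_\pm&=A_{\pm\vartheta}\,b_\pm&&\text{if }K>0.
\end{align*}
In particular $b_\pm>0$, and the claim follows from Lemma \ref{lem:chord}.

By induction and Tonelli's theorem, for $n\ge1$ the iterate $A^n_\vartheta(s)$ is the sum of $\int_0^se^\vartheta$ and finitely many terms of the form
\begin{equation}\label{eq:term}
c\int_B\exp\bigl(\pm\vartheta(t_1)\pm\dots\pm\vartheta(t_j)\bigr)\,\dd t_1\cdots\dd t_j .
\end{equation}
Here the constant $c\ge0$, the set $B\subseteq(0,L)^j$ and the signs do not depend on $\vartheta$. Products of such terms have the same form. So $A^n_\vartheta(L)A^n_{-\vartheta}(L)$ is the sum of
\[
\Phi_0(\vartheta)=\int_0^L\!\int_0^Le^{\vartheta(t)-\vartheta(s)}\,\dd s\,\dd t
\]
and finitely many terms \eqref{eq:term}. By Jensen's inequality for the exponential function, the value of each term at $\theta$ is at most the $m$-average of its values at $\theta_z$. Let
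\[
\eta=\int\Phi_0(\theta_z)\,\dd m(z)-\Phi_0(\theta)\ge0,
\]
which is well defined because $\Phi_0(\theta_z)\le H(r)$. Summing the terms and letting $n\to\infty$, we get
\[
\Phi(\theta)+\eta\le\int H(R(\theta_z))\,\dd m(z)\le H(r).
\]
Thus $\theta$ is admissible and $R(\theta)\le r$. If $R(\theta)=r$, then $R(\theta_z)=r$ almost everywhere and $\eta=0$. The last assertion follows from $\eta=0$ and the strict convexity of the exponential function.
\end{proof}

Let $L<r<D_K$. By \eqref{eq:cos}, the angle $\omega$ from Theorem \ref{thm:main} is given by
\begin{equation}\label{eq:omega}
\sinh^2\frac{\omega(s)}2=\frac{\sn^2(r/2)-\sn^2(L/2)}{\sn(s)\sn(L-s)}\qquad(0<s<L).
\end{equation}
It is positive and continuous, and it tends to $\infty$ at both ends. By \eqref{eq:product}, it attains its minimum only at $L/2$, where
\begin{equation}\label{eq:omegamin}
\cosh\frac{\omega(L/2)}2=\frac{\sn(r/2)}{\sn(L/2)}.
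\end{equation}
We prove part (i) of Theorem \ref{thm:main} in a form that allows infinite total curvature.

\begin{theorem}[Weighted length estimate]\label{thm:weighted}
Let $\gamma\colon[0,L]\to U$ be a unit speed timelike curve with $L<r=\ell(\gamma(0),\gamma(L))<D_K$. Then every turning bound $\theta$ for $\gamma$ satisfies
\[
\int_{(0,L)}\frac{\dd\theta(s)}{\omega(s)}\ge1 .
\]
If equality holds, then $\dd\theta=\omega(z)\delta_z$ for some $z\in(0,L)$, and $\gamma$ is a rigid bi-segment with vertex $\gamma(z)$. Conversely, such a bi-segment has $\mu_\gamma=\omega(z)\delta_z$.
\end{theorem}

\begin{proof}
Let $M$ be the value of the integral, and suppose that $M\le1$. We show that then $M=1$ and that $\gamma$ has the stated form. We may assume that $\theta$ is right-continuous with $\theta(L/2)=0$. Consider the probability measure
\[
m=\omega^{-1}\dd\theta+(1-M)\delta_0 .
\]
Set $\theta_0=\theta_L=0$ and
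\[
\theta_z(s)=\omega(z)\bigl(\one_{\{z\le s\}}-\one_{\{z\le L/2\}}\bigr)\qquad(0<z<L).
\]
Then $\theta(s)=\int\theta_z(s)\,\dd m(z)$. For $0<z<L$, the model curve of $\theta_z$ is a bi-segment with sides $z$ and $L-z$ and angle $\omega(z)$. Hence $R(\theta_z)=r$ by the definition of $\omega$. On the other hand, $R(\theta_0)=R(\theta_L)=L<r$.

By Lemma \ref{lem:jensen}, $\theta$ is admissible and $R(\theta)\le r$. By Theorem \ref{thm:schur}, $r\le R(\theta)$. So we are in the equality case of both results.

The equality case of Lemma \ref{lem:jensen} first gives $m(\{0\})=0$, that is, $M=1$. It also shows that, for almost all $s<t$, the function $z\mapsto\omega(z)\one_{(s,t]}(z)$ is constant $m$-almost everywhere. Hence $m((s,t])\in\{0,1\}$ for almost all $s<t$. This is impossible if the support of $m$ contains two points of $(0,L)$. Thus $m=\delta_z$ and $\dd\theta=\omega(z)\delta_z$ for some $z\in(0,L)$.

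The convex hull of $\tg$ is now the solid triangle with sides $z$, $L-z$ and $r$. The equality case of Theorem \ref{thm:schur} gives an $\ell$-preserving map from this triangle into $U$ that takes $\tg$ to $\gamma$. In particular, $\gamma|_{[0,z]}$ and $\gamma|_{[z,L]}$ are maximising, and $\gamma$ is a rigid bi-segment.

Conversely, all comparison angles at the vertex of such a bi-segment equal $\omega(z)$, and hence so does its angle. Proposition \ref{prop:ERX} gives $\mu_\gamma=\omega(z)\delta_z$.
\end{proof}

The next result consists of parts (ii) and (iii) of Theorem \ref{thm:main}. It settles the equality case left open in \cite[Remark 4.7]{ERX26}.

\begin{theorem}[Deficit and rigidity]\label{thm:rigid}
Let $\gamma\colon[0,L]\to U$ be a unit speed timelike curve with $r=\ell(\gamma(0),\gamma(L))<D_K$ and $\kappa=\TC(\gamma)<\infty$. If $\kappa=0$, then $\gamma$ is a maximising geodesic. If $\kappa>0$, then \eqref{eq:deficit} holds, and equality holds in \eqref{eq:ERX} if and only if $\gamma$ is a rigid isosceles bi-segment.
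\end{theorem}

\begin{proof}
If $\kappa=0$, Theorem \ref{thm:weighted} excludes $L<r$, so $\gamma$ is maximising. Let $\kappa>0$ and put $E=\sn^2(r/2)-\sn^2(L/2)\ge0$. By \eqref{eq:product}, inequality \eqref{eq:deficit} is equivalent to
\begin{equation}\label{eq:green}
\frac1\kappa\int\sn(s)\sn(L-s)\,\dd\mu_\gamma(s)\ge\frac{E}{\sinh^2(\kappa/2)} .
\end{equation}
This is trivial if $L=r$, so let $L<r$. Define $h(v)=\sinh^{-2}(1/(2v))$ for $v>0$, and $h(0)=0$. With $w=1/(2v)$, we have
\[
h'(v)=4\Bigl(\frac w{\sinh w}\Bigr)^2\coth w .
\]
This is positive and decreasing in $w$, so $h$ is increasing and convex on $[0,\infty)$. By \eqref{eq:omega}, $\sn(s)\sn(L-s)=E\,h(1/\omega(s))$ on $[0,L]$. By Jensen's inequality and Theorem \ref{thm:weighted}, the left-hand side of \eqref{eq:green} is at least
\[
E\,h\Bigl(\frac1\kappa\int\frac{\dd\mu_\gamma}\omega\Bigr)\ge E\,h(1/\kappa).
\]
This proves \eqref{eq:green}.

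Suppose that equality holds in \eqref{eq:ERX}. Then $L<r$, and $\min\omega=\kappa$ by \eqref{eq:omegamin}. Hence $\int\dd\mu_\gamma/\omega\le1$. By Theorem \ref{thm:weighted}, $\gamma$ is a rigid bi-segment with $\mu_\gamma=\omega(z)\delta_z$. Thus $\omega(z)=\kappa=\min\omega$, and $z=L/2$. Conversely, a rigid isosceles bi-segment with $\kappa>0$ has $\kappa=\omega(L/2)$. By \eqref{eq:omegamin}, this is equality in \eqref{eq:ERX}.
\end{proof}

It remains to prove part (iv). Here we use the monotonicity in Theorem \ref{thm:schur} quantitatively.

\begin{theorem}[Stability]
In the setting of Theorem \ref{thm:rigid}, let $\kappa>0$ and suppose that $\sn(r_*/2)=\cosh(\kappa/2)\sn(L/2)$ for some $r_*\in(0,D_K)$. Then \eqref{eq:stability} holds.
\end{theorem}

\begin{proof}
By \eqref{eq:deficit}, $\delta:=r_*-r\ge0$. Below, $C$ denotes positive constants that depend only on $K$, $L$ and $\kappa$. Let $\theta(s)=\mu_\gamma([0,s])$, with model curve $\tg$. This function is the average of $\theta_z(s)=\kappa\one_{\{z\le s\}}$ with respect to $\mu_\gamma/\kappa$, and $\tg_*$ is the model curve of $\theta_{L/2}$. By \eqref{eq:cos} and \eqref{eq:product}, each $\theta_z$ is admissible with $R(\theta_z)\le r_*$. By Lemma \ref{lem:jensen}, the same holds for $\theta$.

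We have $|\sn v|\ge2|v|/\pi$ for $|v|\le L/2$. The Cauchy--Schwarz inequality and \eqref{eq:deficit} therefore give
\begin{equation}\label{eq:L1}
\|\theta-\theta_{L/2}\|_{L^1}\le\int|z-L/2|\,\dd\mu_\gamma(z)\le C\sqrt\delta .
\end{equation}

Consider \eqref{eq:ab} for the restriction of $\theta$ to any subinterval, or for its time reversal. Since $|\theta|\le\kappa$, we have $0<b_\pm\le C$. By Lemma \ref{lem:chord}, $b_+b_-\ge\min\{1,\cs^2(r_*/2)\}$. Hence $C^{-1}\le b_\pm\le C$. It follows that $a_\pm$ and $a_-b_-$ lie between $C^{-1}$ and $C$ times the elapsed parameter.

For $s<t$, put
\[
G(s,t)=Q\bigl(\ell(\tg(s),\tg(t))\bigr)-Q\bigl(\ell(\gamma(s),\gamma(t))\bigr).
\]
Apply Theorem \ref{thm:schur} first to the time reversal of $\gamma|_{[0,t]}$ and then to $\gamma$. This gives
\[
0\le\frac{G(s,t)}{t-s}\le C\,\frac{G(0,t)}t\le C\,G(0,L)\le C\bigl(Q(r_*)-Q(r)\bigr)\le C\delta .
\]
By Gr\"onwall's inequality and \eqref{eq:L1}, the solutions of \eqref{eq:ab} for $\theta$ and for $\theta_{L/2}$, with initial data at $s$, differ by at most $C\sqrt\delta$. For both, $|a_\pm(t)|\le C(t-s)$. Using Lemma \ref{lem:chord} and $\delta\le r_*$, we conclude that
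\[
\bigl|Q\bigl(\ell(\gamma(s),\gamma(t))\bigr)-Q\bigl(\ell(\tg_*(s),\tg_*(t))\bigr)\bigr|\le C(t-s)\sqrt\delta .
\]
Both time separations lie in $[t-s,r_*]$, and on this interval $Q'=2\sn\ge(t-s)/C$. The mean value theorem gives \eqref{eq:stability}.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Every bi-segment in $\lm$ with $L<r<D_K$ attains equality in \eqref{eq:weighted} and, by \eqref{eq:cos} and \eqref{eq:product}, in \eqref{eq:deficit}. Its vertex may lie at any parameter. So if a weight $w$ satisfies $\int w\,\dd\mu_\gamma\ge1$ for all curves with given $K$, $L$ and $r$, then $w\ge1/\omega$ everywhere on $(0,L)$.

For \eqref{eq:stability}, take the model bi-segment with length $L$, angle $\kappa$ and vertex at $L/2+\eps$. Then $r_*-r=O(\eps^2)$. The difference in \eqref{eq:stability} at $(s,t)=(0,L/2+\eps)$ is $(\cosh\kappa-1)\eps+O(\eps^2)$. Hence the exponent $1/2$ cannot be increased.
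\end{remark}

\begin{remark}[Bounds on the acceleration]
Theorem \ref{thm:schur} also gives estimates that total curvature alone cannot provide. Suppose that $\theta(s)=As$ is a turning bound; for a smooth curve, this means acceleration at most $A$. Then $a_\pm(s)=2e^{\pm As/2}\sn_{K-A^2}(s/2)$, and so
\[
\sn_K(r/2)\le\sn_{K-A^2}(L/2).
\]
If $\theta$ is not admissible, then $K>0$ and the increasing function $a_+a_-$ reaches $4/K$ on $[0,L]$, so the inequality still holds.

Next, let $K=0$ and suppose that $\theta(s)=c\log s$ is a turning bound, with $0<c<1$. This corresponds to acceleration at most $c/s$ and allows infinite total curvature. Nevertheless, Theorem \ref{thm:schur} gives $L\ge\sqrt{1-c^2}\,r$. By Proposition \ref{prop:ERX}, both bounds are attained by the model curves whenever $\theta$ is admissible.
\end{remark}

\begin{remark}[On the hypotheses]
The standing hypotheses of Theorem \ref{thm:main} are those of \cite[Theorem 1.1]{ERX26}. In particular, the curve must stay in one comparison neighbourhood. This cannot be dropped, since already \eqref{eq:ERX} fails on the flat Lorentzian cylinder \cite[Remark 4.8]{ERX26}. For $K>0$, the additional condition in part (iv) holds whenever the two sides of \eqref{eq:ERX} differ by less than $K^{-1/2}-\sn(r/2)$. It therefore covers all almost extremal curves with given $r$.
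\end{remark}

\begin{thebibliography}{99}

\bibitem{AKP} S.~Alexander, V.~Kapovitch and A.~Petrunin. \emph{Alexandrov geometry: foundations}. arXiv:1903.08539.

\bibitem{BBCGRR26} J.~Barton, T.~Beran, M.~Che, S.~Gieger, J.~R\"ohrig and F.~Rott. A Splitting Theorem for non-positively curved Lorentzian spaces. arXiv:2601.14058, 2026.

\bibitem{BR25} T.~Beran and F.~Rott. Reshetnyak Majorisation and discrete upper curvature bounds for Lorentzian length spaces. arXiv:2509.05224, 2025.

\bibitem{BS23} T.~Beran and C.~S\"amann. Hyperbolic angles in Lorentzian length spaces and timelike curvature bounds. \emph{J. Lond. Math. Soc. (2)}, 107(5):1823--1880, 2023.

\bibitem{ERX26} D.~Er\"os, F.~Rott and Z.-F.~Xu. Total curvature and length estimates for timelike curves in Lorentzian length spaces. arXiv:2606.17834, 2026.

\bibitem{GS26} M.~Ghomi and J.~I.~Stavroulakis. A quantitative Schur comparison theorem for curves in CAT($k$) spaces. arXiv:2607.15106, 2026.

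\bibitem{KS18} M.~Kunzinger and C.~S\"amann. Lorentzian length spaces. \emph{Ann. Global Anal. Geom.}, 54(3):399--447, 2018.

\bibitem{Lop11} R.~L\'opez. The theorem of Schur in the Minkowski plane. \emph{J. Geom. Phys.}, 61:342--346, 2011.

\bibitem{ML03} C.~Maneesawarng and Y.~Lenbury. Total curvature and length estimate for curves in CAT($K$) spaces. \emph{Differential Geom. Appl.}, 19(2):211--222, 2003.

\bibitem{Min05} E.~Minguzzi. Differential aging from acceleration, an explicit formula. \emph{Amer. J. Phys.}, 73:876--880, 2005. arXiv:physics/0411233.

\bibitem{Ni23} L.~Ni. A Schur's theorem via a monotonicity and the expansion module. arXiv:2301.03732, 2023.

\bibitem{Sch21} A.~Schur. \"Uber die Schwarzsche Extremaleigenschaft des Kreises unter den Kurven konstanter Kr\"ummung. \emph{Math. Ann.}, 83:143--148, 1921.

\end{thebibliography}

\end{document}
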